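\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\db}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Jump loci of higher-page Bott--Chern and Aeppli cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Xia has asked whether the jump loci of the $E_r$-Bott--Chern and $E_r$-Aeppli cohomologies in a family of compact complex manifolds are real analytic, and whether these cohomologies obey jumping formulas. We answer the question in every dimension, on every page and in every bidegree. In dimension at least three and for $r\geq2$, real analyticity holds in exactly six bidegrees. In all the others a jump locus can be a punctured disc. We then show that each jump locus is locally a finite union of differences of a real analytic set and a complex analytic set, and we prove a jumping formula whose negative terms come from the earlier pages of the Fr\"olicher spectral sequence. The main tool is a finite-dimensional real analytic model for the double complex of forms.

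\vskip10pt
\noindent
{\bf MSC~Classification (2020):} 32G05, 32C35, 32C07, 18G40
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\pi:\mathcal X\to B$ be a \emph{family}, by which we mean a proper holomorphic submersion onto a connected complex manifold, with connected fibres $X_t$ of dimension $n$. The \emph{jump loci} of a function $f:B\to\Z$ are the sets $\{t\in B\mid f(t)\geq l\}$. By the work of Kodaira--Spencer \cite{KS60} and Grauert \cite{Gra60}, the jump loci of the Hodge numbers are complex analytic.

The Bott--Chern and Aeppli numbers are also upper semicontinuous \cite{Sch07}, but Angella's computations for the Iwasawa manifold \cite{Ang13} lead to jump loci which are not complex analytic. Bingener \cite{Bin83} showed that the $\partial\db$-lemma fails along a real analytic subset of $B$. Recently Xia \cite[Thm.\,1.2]{Xia26} proved that every Bott--Chern jump locus is real analytic. One of his proofs rests on jumping formulas, which write the drop of a Bott--Chern number as a sum of non-negative obstruction numbers.

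Popovici--Stelzig--Ugarte \cite{PSU21} placed these cohomologies at the start of two sequences $E^{p,q}_{r,BC}(X)$ and $E^{p,q}_{r,A}(X)$, $r\geq1$, which run parallel to the pages of the Fr\"olicher spectral sequence (see Definition \ref{def-higher}). We write $e^{p,q}_{r,BC}$ and $e^{p,q}_{r,A}$ for their dimensions, and $e_r^{p,q}$ for the Fr\"olicher numbers. In \cite[Sec.\,1]{Xia26}, Xia asks whether the jump loci are still real analytic for $r\geq2$, and whether jumping formulas of the same type hold.

The purpose of this paper is to settle this question. Since $e^{p,q}_{r,A}=e^{n-p,n-q}_{r,BC}$, we state the results for Bott--Chern cohomology only.

\begin{theorem}[=Theorem \ref{thm-class}]\label{thm-class-0}
Let $r\geq2$, $n\geq3$ and $0\leq p,q\leq n$. The jump loci of $e^{p,q}_{r,BC}$ are real analytic in every family of $n$-folds if and only if
\begin{equation}\label{eq-six}
(p,q)\in\{(0,0),\,(1,0),\,(0,1),\,(n,0),\,(0,n),\,(n,n)\}.
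\end{equation}
For any other $(p,q)$ there is a family of $n$-folds over a disc with
\[
e^{p,q}_{r,BC}(X_t)>e^{p,q}_{r,BC}(X_0)\qquad\text{for all }t\neq0\text{ and all }r\geq2.
\]
If $n\leq2$, the jump loci are always real analytic.
\end{theorem}

In particular, no formula with only non-negative terms can hold in general. It was known that the higher Fr\"olicher numbers need not be semicontinuous \cite{COUV16,Mas20}. Since $e^{0,q}_{r,A}=e_r^{0,q}$, examples of that kind bear on individual cases of Theorem \ref{thm-class-0}. What is new here is the complete list, together with the following description of what replaces real analyticity.

Let $\Omega^{[a,b]}$ be the complex $\Omega^a\to\cdots\to\Omega^b$, with $\Omega^j$ in degree $j$. Put
\begin{equation}\label{eq-tau}
\tau_r^{p,q}(X):=\sum_{i\leq p+q-1}(-1)^{p+q-1-i}\dim\mathbb H^i\big(X,\Omega^{[p-r+1,\,p-1]}\big).
\end{equation}

\begin{theorem}[=Theorem \ref{thm-jump}]\label{thm-jump-0}
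Let $\pi:\mathcal X\to B$ be a family and $r\geq2$.
\begin{itemize}
\item[$(i)$] The jump loci of $\tau_r^{p,q}$ are complex analytic, and those of $e^{p,q}_{r,BC}+\tau_r^{p,q}+\tau_r^{q,p}$ are real analytic.
\item[$(ii)$] Near any point $0\in B$ we have
\[
e^{p,q}_{r,BC}(X_0)-e^{p,q}_{r,BC}(X_t)=v_t+w_t-u_t^{p,q}-u_t^{q,p}.
\]
Here $u_t^{p,q}=\tau_r^{p,q}(X_0)-\tau_r^{p,q}(X_t)\geq0$, and $v_t,w_t\geq0$ are the drops of the dimensions of the kernels of two real analytic matrices.
\item[$(iii)$] Each jump locus of $e^{p,q}_{r,BC}$ is locally a finite union of sets $S\setminus S'$, with $S$ real analytic and $S'$ complex analytic.
\item[$(iv)$] If the Fr\"olicher numbers $e_j^{\bullet,\bullet}(X_t)$ are constant for $1\leq j<r$, then the terms $u_t$ vanish and the jump loci of $e^{p,q}_{r,BC}$ are real analytic.
\end{itemize}
\end{theorem}

Thus Xia's theorem extends to page $r$ as soon as the earlier pages do not jump. The proof does not use a Laplacian adapted to $E_{r,BC}$. Instead we reduce the whole double complex to finite dimensions.

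\begin{theorem}[=Theorem \ref{thm-model} and Corollary \ref{cor-strata}]\label{thm-model-0}
Locally on $B$, the double complex of smooth forms on $X_t$ is $E_1$-isomorphic to a finite-dimensional double complex whose differentials are real analytic in $t$. Locally, $B$ is a finite union of differences of real analytic sets, on each of which all zigzag multiplicities of $X_t$ are constant.
\end{theorem}

The reduction is of the kind familiar from Kuranishi theory. The acyclic pairs that one usually cancels are replaced by the squares in the structure theorem of Khovanov--Qi \cite{KQ20} and Stelzig \cite{Ste21}. The examples for Theorem \ref{thm-class-0} are elliptic principal bundles over K3 surfaces and over an abelian surface, and a deformation of the type found by Nakamura \cite{Nak75}.

\section{Double complexes and higher-page cohomology}

\subsection{Squares and zigzags}
A \emph{double complex} is a bigraded complex vector space $V$, with finitely many non-zero $V^{p,q}$, together with anticommuting differentials $\partial$ and $\db$ of bidegrees $(1,0)$ and $(0,1)$. We put $d=\partial+\db$. The filtrations by the first and second degree are denoted by $F$ and $\bar F$. A morphism is an \emph{$E_1$-isomorphism} if it induces isomorphisms in $\partial$-cohomology and in $\db$-cohomology.

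A \emph{square} is a double complex with a basis $v,\partial v,\db v,\partial\db v$. A \emph{zigzag} is a finite-dimensional indecomposable double complex with $\partial\db=0$, and its \emph{length} is its dimension. A square has no $\partial$- or $\db$-cohomology, while every zigzag has some.

\begin{theorem}[\cite{KQ20,Ste21}]\label{thm-structure}
Every double complex is a direct sum of squares and zigzags, with well-defined multiplicities. An $E_1$-isomorphism preserves the multiplicity of each zigzag. If both spectral sequences degenerate at $E_2$, and $F,\bar F$ induce a pure Hodge structure of weight $k$ on each $H^k$, then all zigzags have length at most two.
\end{theorem}

For a compact complex manifold $X$ we write $A(X)$ for the double complex of smooth forms. We shall use Serre symmetry on the last page, $e_\infty^{p,q}=e_\infty^{n-p,n-q}$ \cite{Mil20,Ste21}.

\subsection{Higher-page cohomology}
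Let $V$ be a double complex and $r\geq2$. Let $T_r^{p,q}(V)$ be the space of tuples $(\zeta_1,\dots,\zeta_{r-1})$, with $\zeta_i\in V^{p-i,q+i-1}$, such that
\[
\db\zeta_i=\partial\zeta_{i+1}\quad(1\leq i\leq r-2),\qquad \db\zeta_{r-1}=0.
\]
Interchanging the two differentials, let $\bar T_r^{p,q}(V)$ be the space of tuples $(\eta_1,\dots,\eta_{r-1})$, with $\eta_i\in V^{p+i-1,q-i}$, such that $\partial\eta_i=\db\eta_{i+1}$ and $\partial\eta_{r-1}=0$.

\begin{definition}[\cite{PSU21}]\label{def-higher}
An element of $V^{p,q}$ is \emph{$r$-exact} if it lies in the image of
\begin{equation}\label{eq-exact}
V^{p-1,q-1}\oplus T_r^{p,q}\oplus\bar T_r^{p,q}\longrightarrow V^{p,q},\qquad(\xi,\zeta,\eta)\longmapsto\partial\db\xi+\partial\zeta_1+\db\eta_1.
\end{equation}
An element $\alpha\in V^{p,q}$ is \emph{$r$-closed} if there are homogeneous $\mu_i,\rho_i$, $1\leq i\leq r-1$, with
\[
\partial\mu_{i-1}=\db\mu_i,\qquad\db\rho_{i-1}=\partial\rho_i,\qquad\text{where }\mu_0=\rho_0=\alpha.
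\]
One defines
\[
E^{p,q}_{r,BC}(V)=\frac{\ker\partial\cap\ker\db\cap V^{p,q}}{\{r\text{-exact elements}\}},\qquad
E^{p,q}_{r,A}(V)=\frac{\{r\text{-closed elements}\}}{(\im\partial+\im\db)\cap V^{p,q}}.
\]
For $r=1$ these are the Bott--Chern and Aeppli groups.
\end{definition}

Both functors commute with direct sums and vanish on squares. By Theorem \ref{thm-structure}, their dimensions are therefore invariant under $E_1$-isomorphisms. For a compact complex $n$-fold, conjugation and the duality theorem of \cite{PSU21} give
\begin{equation}\label{eq-dual}
e^{p,q}_{r,BC}=e^{q,p}_{r,BC}=e^{n-p,n-q}_{r,A}.
\end{equation}
If $Y$ is a compact K\"ahler manifold, its harmonic forms give an $E_1$-isomorphism $A(X)\otimes H^{\bullet,\bullet}(Y)\to A(X\times Y)$, by the K\"unneth formula. Hence
\begin{equation}\label{eq-kunneth}
e^{p,q}_{r,\#}(X\times Y)=\sum_{i,j}e^{i,j}_{r,\#}(X)\,h^{p-i,q-j}(Y),\qquad\#\in\{BC,A\}.
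\end{equation}

\begin{lemma}\label{lem-dR}
Let $X$ be a compact connected complex $n$-fold and $r\geq2$.
\begin{itemize}
\item[$(i)$] We have $e^{p,q}_{r,BC}(X)\geq\dim(F^p\cap\bar F^q)H^{p+q}(X,\C)$. Equality holds if all zigzags of $A(X)$ have length at most two.
\item[$(ii)$] We have $e^{0,0}_{r,BC}=e^{n,n}_{r,BC}=1$, and $e^{p,0}_{r,BC}=e^{p,0}_{1,BC}$ for $p=1,n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\zeta\in T_r^{p,q}$ we have $\partial\zeta_1=d(\zeta_1-\zeta_2+\zeta_3-\cdots)$, and similarly for $\eta$. So $r$-exact forms are $d$-exact, and there is a natural map $E^{p,q}_{r,BC}\to H^{p+q}$.

Suppose a class has representatives $\alpha'\in F^p$ and $\alpha''\in\bar F^q$, and write $\alpha'-\alpha''=d\theta$. As $\theta$ has degree $p+q-1$, it splits as $\theta'+\theta''$ with $\theta'\in F^p$ and $\theta''\in\bar F^q$. Then $\alpha'-d\theta'=\alpha''+d\theta''$ is a representative of type $(p,q)$. So the image of the map is $F^p\cap\bar F^q$. The map is an isomorphism onto this space for a zigzag of length one, and both spaces vanish for squares and for zigzags of length two. This proves $(i)$.

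The group $E^{n,n}_{r,BC}$ is a quotient of $H^{n,n}_{BC}=\C$ and surjects onto $H^{2n}$. The case $(0,0)$ is clear. An $r$-exact form of type $(1,0)$ is $\partial f$ with $\db f=0$, so it is zero. An $r$-exact form $\Omega$ of type $(n,0)$ satisfies $\int_X\Omega\wedge\bar\Omega=0$ by Stokes' theorem, so it is zero too.
\end{proof}

\section{A finite-dimensional model}

\subsection{Transport to a fixed space}\label{sec-transport}
Fix $0\in B$, put $X=X_0$, and shrink $B$ to a polydisc. There is a smooth trivialization of $\pi$ in which $X_t$ is given by a Beltrami differential $\phi(t)$, smooth on $X\times B$ and holomorphic in $t$, with $\phi(0)=0$ \cite[Sec.\,9.1]{Voi02}. The $(1,0)$-covectors of $X_t$ are the $\alpha+i_{\phi(t)}\alpha$, where $\alpha\in\Lambda^{1,0}X$.

Let $g_t$ be the algebra endomorphism of $\Lambda^\bullet T^*X\otimes\C$ which commutes with conjugation and sends $\alpha\in\Lambda^{1,0}X$ to $\alpha+i_{\phi(t)}\alpha$. This is the extension operator of Rao--Zhao \cite{RZ18}. For small $t$ it is invertible and maps $\Lambda^{p,q}X$ onto $\Lambda^{p,q}X_t$. Write
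\[
g_t^{-1}\,d\,g_t=\partial_t+\db_t
\]
according to bidegree. Then $A(X_t)\cong(A^{\bullet,\bullet}(X),\partial_t,\db_t)$.

Let $\mathbf A^{p,q}$ be the completion of $A^{p,q}(X)$ in the $L^2$ Sobolev norm of order $2n-p-q$. The operators $\partial_t,\db_t$ have order one, and their coefficients are real analytic in $t$ with values in $C^k$ for any given $k$. So they are bounded on the Hilbert space $\mathbf A=\bigoplus\mathbf A^{p,q}$, and real analytic in $t$ for the operator norm. By the Hodge decompositions for the elliptic complexes $\db_t$ and $\partial_t$, the inclusion
\[
A(X_t)\longrightarrow\mathbf A_t:=(\mathbf A,\partial_t,\db_t)
\]
is an $E_1$-isomorphism for each $t$.

\subsection{Removing the squares}

\begin{theorem}\label{thm-model}
After shrinking $B$, there are a finite-dimensional bigraded space $V$, double complex structures $V_t=(V,\partial_t^V,\db_t^V)$ which are real analytic in $t\in B$, and $E_1$-isomorphisms $A(X_t)\to V_t$.
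\end{theorem}

\begin{proof}
Let $G^{p,q}$ be the orthogonal complement of the closed subspace $\ker\partial_0\db_0$ in $\mathbf A^{p,q}$, and put $G=\bigoplus G^{p,q}$. Define
\[
\Phi_t:G^{\oplus4}\longrightarrow\mathbf A,\qquad(a_0,a_1,a_2,a_3)\longmapsto a_0+\partial_ta_1+\db_ta_2+\partial_t\db_ta_3.
\]
We shift the bigradings of the four copies so that $\Phi_t$ has bidegree $(0,0)$. The image $W_t$ of $\Phi_t$ is a subcomplex of $\mathbf A_t$. Whenever $\Phi_t$ is injective, $W_t$ is a direct sum of squares, one for each element of a homogeneous algebraic basis of $G$. In that case $\mathbf A_t\to\mathbf A_t/W_t$ is an $E_1$-isomorphism.

The map $\Phi_0$ is injective. Indeed, if $\Phi_0(a)=0$, then applying $\partial_0\db_0$ gives $a_0=0$. Applying $\db_0$ and $\partial_0$ then gives $a_1=a_2=0$, and finally $a_3=0$.

The space $W_0$ contains $\im\partial_0\db_0$. So $\mathbf A_0/W_0$ is a direct sum of zigzags, by Theorem \ref{thm-structure}. Its $\partial$- and $\db$-cohomologies are those of $X$, hence finite-dimensional. Thus only finitely many zigzags occur, and $W_0$ has finite codimension.

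Choose a bigraded complement $V$ of $W_0$, and consider
\[
\Psi_t:G^{\oplus4}\oplus V\longrightarrow\mathbf A,\qquad(a,v)\longmapsto\Phi_t(a)+v.
\]
The operator $\Psi_0$ is a bounded bijection of Hilbert spaces, so it has a bounded inverse. Hence $\Psi_t$ is invertible for small $t$, and $\Psi_t^{-1}$ is real analytic in $t$. In particular $\Phi_t$ is injective and $V$ is a complement of $W_t$. Under the identification $\mathbf A_t/W_t\cong V$, the induced differentials are
\[
\partial_t^V=\mathrm{pr}_V\Psi_t^{-1}\partial_t|_V,\qquad\db_t^V=\mathrm{pr}_V\Psi_t^{-1}\db_t|_V.
\]
They are real analytic in $t$, and $A(X_t)\to\mathbf A_t\to V_t$ is the required map.
\end{proof}

If $M(t)$ is a real analytic matrix, the jump loci of $\dim\ker M(t)$ are defined by the vanishing of minors, so they are real analytic. They are complex analytic if $M(t)$ is holomorphic. Both properties pass to sums of such functions, because
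\[
\{f+g\geq l\}=\bigcup_j\big(\{f\geq j\}\cap\{g\geq l-j\}\big).
\]

\begin{corollary}\label{cor-strata}
Every point of $B$ has a neighbourhood which is a finite union of differences of real analytic sets, on each of which all zigzag multiplicities of $A(X_t)$ are constant.
\end{corollary}

\begin{proof}
Finite-dimensional double complexes supported in $[0,n]^2$ are modules over a finite-dimensional algebra. By Theorem \ref{thm-structure}, there are finitely many indecomposable ones $I_1,\dots,I_m$. By a theorem of Auslander (see \cite{Bon89}), a finite-dimensional module $M$ is determined up to isomorphism by the numbers $k_j=\dim\operatorname{Hom}(I_j,M)$.

Each $\operatorname{Hom}(I_j,V_t)$ is the kernel of a real analytic matrix. So the $k_j(t)$ take finitely many values, and a common level set has the form
\[
\bigcap_j\{k_j\geq l_j\}\setminus\bigcup_j\{k_j\geq l_j+1\}.
\]
On such a set the isomorphism class of $V_t$ is constant.
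\end{proof}

\section{The jumping formula}

For a finite-dimensional complex $(C,D)$ we have $\dim\ker D^m=\dim H^m+\dim C^{m-1}-\dim\ker D^{m-1}$. By induction,
\begin{equation}\label{eq-morse}
\dim\ker D^m=\sum_{i\leq m}(-1)^{m-i}\dim H^i(C)+\sum_{i<m}(-1)^{m-1-i}\dim C^i.
\end{equation}
Recall also that $\mathbb H^\bullet(X,\Omega^{[a,b]})$ is the cohomology of $F^aA(X)/F^{b+1}A(X)$. The cohomology of $F^a/F^{b+1}$ is preserved by $E_1$-isomorphisms.

\begin{proposition}\label{prop-tau}
The jump loci of $t\mapsto\tau_r^{p,q}(X_t)$ are complex analytic. This function is constant if the numbers $e_j^{\bullet,\bullet}(X_t)$ are constant for $1\leq j<r$.
\end{proposition}

\begin{proof}
Put $a=p-r+1$ and $b=p-1$. The first assertion is local, and we use the notation of Section \ref{sec-transport}. Let $k_t$ be the algebra automorphism which agrees with $g_t$ on $\Lambda^{1,0}X$ and is the identity on $\Lambda^{0,1}X$. It is holomorphic in $t$. The space $F^jA(X_t)$ is the $j$-th power of the ideal generated by the $(1,0)$-forms, so $k_t$ maps $F^jA(X)$ onto $F^jA(X_t)$.

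Thus $D_t=k_t^{-1}dk_t$ defines a holomorphic family of bounded differentials on $F^a\mathbf A/F^{b+1}\mathbf A$. The graded pieces for $F$ are Sobolev completions of Dolbeault complexes of $X_t$. So the cohomology of $D_t$ is $\mathbb H^\bullet(X_t,\Omega^{[a,b]})$.

Now repeat the proof of Theorem \ref{thm-model}, with $G=(\ker D_0)^\perp$ and $\Phi_t(a_0,a_1)=a_0+D_ta_1$. The map $\Phi_0$ is injective, and its cokernel is the cohomology of $D_0$. We obtain a holomorphic family of finite-dimensional complexes with the same cohomology as $D_t$. By \eqref{eq-morse}, $\tau_r^{p,q}(X_t)$ differs by a constant from the dimension of the kernel of a holomorphic matrix.

For the second assertion, note that
\[
\rk d_l^{j,k}+\rk d_l^{j-l,k+l-1}=e_l^{j,k}-e_{l+1}^{j,k}.
\]
By induction on $j$, the ranks of the Fr\"olicher differentials $d_l$ are constant for $1\leq l\leq r-2$.

As a filtered complex, $(V_t,F)$ is a direct sum of one-dimensional complexes and of complexes $\C x\to\C\,dx$. The number of summands with $x$ of degree $j+k$ and level $j$, and $dx$ of level $j+l>j$, is $\rk d_l^{j,k}$. So $\dim\mathbb H^i(X_t,\Omega^{[a,b]})$ is obtained from $\sum_{a\leq j\leq b}e_1^{j,i-j}$ by subtracting the ranks of those $d_l$ which start or end in degree $i$ and join two columns in $[a,b]$. These have $l\leq b-a=r-2$, and the assertion follows.
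\end{proof}

\begin{theorem}\label{thm-jump}
Assertions $(i)$--$(iv)$ of Theorem \ref{thm-jump-0} hold.
\end{theorem}

\begin{proof}
We work near $0\in B$ with the model $V_t$ of Theorem \ref{thm-model}. Let $Z_t=\ker\partial_t^V\cap\ker\db_t^V\cap V^{p,q}$, and let $N_t$ be the kernel of the map \eqref{eq-exact} for $V_t$. Both $Z_t$ and $N_t$ are kernels of real analytic matrices between fixed spaces. For $N_t$, one adds the equation $\partial\db\xi+\partial\zeta_1+\db\eta_1=0$ to the equations defining $T_r^{p,q}$ and $\bar T_r^{p,q}$. By Definition \ref{def-higher},
\[
e^{p,q}_{r,BC}(X_t)=\dim Z_t+\dim N_t-\dim V^{p-1,q-1}-\dim T_r^{p,q}(V_t)-\dim\bar T_r^{p,q}(V_t).
\]

After replacing $\zeta_i$ by $(-1)^i\zeta_i$, the space $T_r^{p,q}(V_t)$ is the space of cocycles of degree $p+q-1$ in $F^{p-r+1}V_t/F^pV_t$. So \eqref{eq-morse} shows that $\dim T_r^{p,q}(V_t)-\tau_r^{p,q}(X_t)$ is constant. The same argument for $\bar F$, together with conjugation on $A(X_t)$, shows that $\dim\bar T_r^{p,q}(V_t)-\tau_r^{q,p}(X_t)$ is constant. Therefore
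\begin{equation}\label{eq-key}
e^{p,q}_{r,BC}(X_t)+\tau_r^{p,q}(X_t)+\tau_r^{q,p}(X_t)=\dim Z_t+\dim N_t+\text{constant}.
\end{equation}

With Proposition \ref{prop-tau} this proves $(i)$. It also proves $(ii)$, with
\[
v_t=\dim Z_0-\dim Z_t,\qquad w_t=\dim N_0-\dim N_t.
\]
All four terms are non-negative near $0$ by semicontinuity.

For $(iii)$, put $e=e^{p,q}_{r,BC}$ and $\tau=\tau_r^{p,q}+\tau_r^{q,p}$. Then
\[
\{e\geq l\}=\bigcup_j\big(\{e+\tau\geq l+j\}\setminus\{\tau\geq j+1\}\big),
\]
where it is enough to let $j$ run through the locally finitely many values of $\tau$. Finally, $(iv)$ follows from $(i)$, $(ii)$ and Proposition \ref{prop-tau}.
\end{proof}

\begin{corollary}
There is a proper complex analytic subset $\Sigma\subset B$ such that all jump loci of all $e^{p,q}_{r,BC}$ and $e^{p,q}_{r,A}$, $r\geq2$, are real analytic in $B\setminus\Sigma$.
\end{corollary}

\begin{proof}
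There are only finitely many distinct functions $\tau_r^{p,q}$. Take for $\Sigma$ the set where one of them exceeds its minimum, and use \eqref{eq-key} and \eqref{eq-dual}.
\end{proof}

\section{Examples and the classification of bidegrees}

Throughout this section $r\geq2$. None of the computations depends on $r$.

\subsection{Elliptic principal bundles}
Let $X\to S$ be a holomorphic principal bundle over a compact complex manifold, whose structure group is an elliptic curve. Let $x$ be a connection form of type $(1,0)$, and write
\[
dx=a+b,\qquad a\in A^{2,0}(S),\quad b\in A^{1,1}(S).
\]
Assume that $a$ and $b$ are closed. The invariant forms on $X$ are $A(S)\otimes\Lambda(x,\bar x)$, with
\begin{equation}\label{eq-hirsch}
\partial x=a,\qquad\db x=b,\qquad\partial\bar x=\bar b,\qquad\db\bar x=\bar a.
\end{equation}

\begin{lemma}\label{lem-bundle}
Let $N\subset M\subset A(S)$ be double subcomplexes, stable under multiplication by $a,b,\bar a,\bar b$. Suppose that $M\to A(S)$ and $M\to M/N$ are $E_1$-isomorphisms. Then $A(X)$ and $(M/N)\otimes\Lambda(x,\bar x)$ have the same zigzag multiplicities.
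\end{lemma}

\begin{proof}
Let $\xi$ be a holomorphic vector field generating the action. The Lie derivative along $\bar\xi$ is $\db\, i_{\bar\xi}+i_{\bar\xi}\db$, so it acts by zero on Dolbeault cohomology. It acts by a non-zero scalar on each non-trivial character of the elliptic curve. Hence the group acts trivially on Dolbeault cohomology. By averaging and conjugation, $A(S)\otimes\Lambda(x,\bar x)\to A(X)$ is an $E_1$-isomorphism.

Filtering by the degree in $x,\bar x$ shows that the maps from $M\otimes\Lambda(x,\bar x)$ to $A(S)\otimes\Lambda(x,\bar x)$ and to $(M/N)\otimes\Lambda(x,\bar x)$ are $E_1$-isomorphisms as well.
\end{proof}

\begin{example}[Bundles over K3 surfaces]\label{ex-K3}
Let $e_1,f_1$ and $e_2,f_2$ be standard bases of two orthogonal hyperbolic planes in the K3 lattice. Put
\[
\gamma=(e_1+f_1)+i(e_2+f_2),\qquad\nu=(e_1-f_1)+i(e_2-f_2).
\]
The plane $P=\C\gamma+\C\nu$ is totally isotropic, and $\gamma\bar\gamma=4$, $\nu\bar\nu=-4$, $\gamma\bar\nu=0$. By the surjectivity of the period map and the local Torelli theorem \cite{Huy16}, there is a family $\mathcal S\to\Delta$ of marked K3 surfaces over a small disc with periods $\sigma_t=\gamma+t\nu$.

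Let $c\in\{\gamma,\nu\}$. Since $c\sigma_t=0$, the $(0,2)$-part of $c$ vanishes on every fibre. So $c\in H^2(\mathcal S,\Z[i])$ maps to zero in $H^2(\mathcal S,\mathcal O)=H^0(\Delta,R^2\mathcal O)$. By the exact sequence $0\to\Z[i]\to\mathcal O\to\mathcal O/\Z[i]\to0$, it is the class of a holomorphic principal $\C/\Z[i]$-bundle on $\mathcal S$. We obtain two families of threefolds, $X_t^\gamma\to S_t$ and $X_t^\nu\to S_t$.

Fix $t$ and a K\"ahler form $\omega$ on $S=S_t$. The curvature of a $(1,0)$-connection is a closed form in $F^1A^2(S)$. By the degeneration of the Fr\"olicher spectral sequence of $S$, it differs from its harmonic part by the differential of a $(1,0)$-form. So we may choose $x$ such that $dx=a+b$ is the harmonic representative of $c$, up to a sign which plays no role.

The classes $a\in\C\sigma_t$ and $b$ lie in $P$, and $b\bar\sigma_t=0$. The Hermitian form on $P$ has signature $(1,1)$ and is positive on $\sigma_t$. Thus $b^2=0$, and $b\bar b<0$ unless $b=0$. In particular $b$ and $\bar b$ are independent if $b\neq0$. There are three cases:
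\begin{itemize}
\item[I.] $a\neq0$ and $b=0$, which occurs for $X_0^\gamma$;
\item[II.] $a=0$ and $b\neq0$, which occurs for $X_0^\nu$;
\item[III.] $a\neq0$ and $b\neq0$, which occurs for $X_t^\gamma$ and $X_t^\nu$ when $t\neq0$.
\end{itemize}

Let $G=\{f\omega\mid\int_Sf\omega^2=0\}$ and $N=G\oplus\partial G\oplus\db G\oplus\partial\db G$. Then $N$ is a sum of squares, and $\partial\db G$ consists of all $4$-forms with integral zero. The product of an element of $G$ with a harmonic $2$-form has integral zero. So Lemma \ref{lem-bundle} applies, with $M$ the direct sum of $N$ and the harmonic forms.

We may therefore compute in $H^\bullet(S)\otimes\Lambda(x,\bar x)$, with the cup product and the differentials \eqref{eq-hirsch}. This is the direct sum of two one-dimensional complexes, in bidegrees $(0,0)$ and $(3,3)$, and of
\[
C_1=\langle x,\bar x\rangle\oplus H^2,\qquad
C_2=\langle x\bar x\rangle\oplus\langle x,\bar x\rangle H^2\oplus H^4,\qquad
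C_3=x\bar xH^2\oplus\langle x,\bar x\rangle H^4.
\]

In $C_1$ no element of degree one is closed. The space $H^{2,0}$ is $r$-exact precisely when $b=0$, since $\lambda b=\mu\bar b$ forces $\lambda b=0$. The $r$-exact part of $H^{1,1}$ is $\langle b,\bar b\rangle$ if $a=0$, and is zero otherwise.

In $C_2$ we have $\partial\db(x\bar x)=b\bar b-a\bar a\neq0$, so $x\bar x$ generates a square. The quotient by this square lies in degree three and has zero differentials. Its contribution is the same in all three cases.

In $C_3$ we have $d(x\bar xh)=\bar x\,(ch)-x\,(\bar ch)$ for $h\in H^2$, and no non-zero element of degree four is $r$-exact. For $0\neq h\in H^{2,0}$, the element $x\bar xh$ is closed precisely when $a=0$. For $h\in H^{1,1}$, it is closed precisely when $bh=\bar bh=0$. The line $xH^4$ is always $r$-exact: take $h=\sigma_t$ if $a\neq0$, and $h=b$ if $a=0$. By conjugation, so is $\bar xH^4$.

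The numbers which depend on the case are thus the following.
\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $e^{2,0}_{r,BC}=e^{0,2}_{r,BC}$ & $e^{1,1}_{r,BC}$ & $e^{3,1}_{r,BC}=e^{1,3}_{r,BC}$ & $e^{2,2}_{r,BC}$\\
\hline
I & $0$ & $20$ & $0$ & $20$\\
\hline
II & $1$ & $18$ & $1$ & $18$\\
\hline
III & $1$ & $20$ & $0$ & $18$\\
\hline
\end{tabular}
\end{center}
\end{example}

\begin{example}[Bundles over an abelian surface]\label{ex-ab}
Let $S=(\C/\Z[i])^2$, with coordinates $z,w$. The form $\theta=dz\wedge d\bar w$ has periods in $\Z[i]$. So there is a smooth principal $\C/\Z[i]$-bundle over $S$ with a connection form $y$ such that $dy=\theta$. For $|t|<1$ put
\[
x=y+t\bar y,\qquad b=dx=\theta+t\bar\theta.
\]
The forms $dz,dw,x,dt$ generate a differential ideal. They define a family of holomorphic principal bundles $X_t\to S$, with $a=0$. Lemma \ref{lem-bundle} applies with $N=0$ and with $M=\Lambda^{\bullet,\bullet}$, the constant forms on $S$.

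For $t\neq0$, multiplication by $b$, or by $\bar b$, gives isomorphisms $\Lambda^{1,0}\to\Lambda^{2,1}$ and $\Lambda^{0,1}\to\Lambda^{1,2}$. For $t=0$ these four maps have rank one, and in each of the two bidegrees the images of $b$ and $\bar b$ are different lines.

An element of bidegree $(0,2)$ is $\alpha=h+\bar x\beta$, with $h\in\Lambda^{0,2}$ and $\beta\in\Lambda^{0,1}$. It satisfies $\db\alpha=0$ and $\partial\alpha=\bar b\beta$. The latter is $\db$-exact if and only if $\bar b\beta=b\beta'$ for some $\beta'\in\Lambda^{0,1}$. In that case $\alpha$ is $r$-closed, since we can take $\mu_1=x\beta'$, which is $\partial$-closed. Neither differential has a non-zero image in this bidegree. Hence
\[
e^{0,2}_{r,A}(X_0)=2,\qquad e^{0,2}_{r,A}(X_t)=3\quad(t\neq0).
\]

An element of bidegree $(1,1)$ is $\alpha=h+x\beta+\bar x\beta''+\lambda x\bar x$, with $h\in\Lambda^{1,1}$, $\beta\in\Lambda^{0,1}$ and $\beta''\in\Lambda^{1,0}$. We have
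\[
\partial\alpha=\bar b\beta''-\lambda x\bar b,\qquad\db\alpha=b\beta+\lambda b\bar x.
\]
All elements of bidegree $(2,0)$ are $\partial$-closed, and all elements of bidegree $(0,2)$ are $\db$-closed. So $\alpha$ is $r$-closed if and only if $\lambda=0$, $\bar b\beta''\in b\Lambda^{1,0}$ and $b\beta\in\bar b\Lambda^{0,1}$. Dividing by the plane $\langle b,\bar b\rangle$, we find
\[
e^{1,1}_{r,A}(X_0)=4,\qquad e^{1,1}_{r,A}(X_t)=6\quad(t\neq0).
\]

Finally, $dz\wedge dw\wedge x$ is a nowhere vanishing holomorphic $3$-form. By \eqref{eq-dual} and Lemma \ref{lem-dR}, $e^{0,3}_{r,A}=e^{0,0}_{r,A}=1$ for all $t$.
\end{example}

\subsection{A solvmanifold}

\begin{example}\label{ex-nak}
Let $e^{\pm\ell}$, with $\ell>0$, be the eigenvalues of a matrix in $SL_2(\Z)$. Diagonalizing it over $\mathbb R$ gives a lattice $L\subset\C^2$ preserved by $\operatorname{diag}(e^\ell,e^{-\ell})$. Let $X$ be the quotient of $\C^3$, with coordinates $(z,w_1,w_2)$, by the group generated by the translations of $(w_1,w_2)$ by $L$ and by
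\[
z\mapsto z+2\pi i,\qquad(z,w_1,w_2)\mapsto(z+\ell,e^\ell w_1,e^{-\ell}w_2).
\]
This is one of Nakamura's compact quotients of a complex solvable Lie group \cite{Nak75}. It is a torus bundle over the elliptic curve with coordinate $z$, and $H^1(X,\C)$ has the basis $dz,d\bar z$.

The forms
\[
\varphi_1=e^{-z}dw_1,\qquad\varphi_2=e^zdw_2,\qquad\beta=e^{-z}d\bar w_1,\qquad\psi=dz+t\beta
\]
descend to $X$. We declare $\psi,\varphi_1,\varphi_2$ to be of type $(1,0)$. This defines a family $X_t$ with $X_0=X$, because $\zeta=e^z+t\bar w_1$, $w_1$, $w_2$, $t$ are local holomorphic coordinates on the total space.

We claim that for $t\neq0$,
\begin{equation}\label{eq-nak}
F^1H^1(X_t)=0,\qquad F^3H^3(X_t)=0.
\end{equation}
The local translations along the torus fibres preserve $\psi,\varphi_1,\varphi_2$. Averaging over the fibres is therefore a chain map which preserves types on $X_t$. It induces the identity in de Rham cohomology, since it does so over small open subsets of the base. Note also that the $(0,1)$-part of $u\,dz+v\,d\bar z$ on $X_t$ is $-tu\beta+v\bar\psi$. So such a form has type $(1,0)$ only if it is zero.

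The average of a closed $(1,0)$-form is the sum of a constant combination of $dz,d\bar z$ and the differential of a function of $z$. It is therefore zero. The average of a holomorphic $3$-form is
\[
f(z)\,\psi\wedge\varphi_1\wedge\varphi_2=f(z)e^{-z}\,d\zeta\wedge dw_1\wedge dw_2,
\]
with $f$ smooth and bounded. The function $fe^{-z}$ is holomorphic on the cover of $X_t$ and depends only on $z$, so it is constant. Boundedness gives $f=0$. This proves \eqref{eq-nak}.

Serre symmetry gives $\dim F^2H^3=b_3/2$ and $\dim F^3H^5=b_1-\dim F^1H^1$ for all $t$. For $t\neq0$ it also gives $F^1H^3=H^3$. Since $\bar F^2H^5=H^5$, Lemma \ref{lem-dR} yields
\[
e^{2,1}_{r,BC}(X_t)\geq b_3/2,\qquad e^{3,2}_{r,BC}(X_t)\geq2\qquad(t\neq0).
\]

Kasuya--Stelzig \cite{KS21} proved that for a compact quotient of a complex solvable Lie group, the Fr\"olicher spectral sequence degenerates at $E_2$ and the Hodge structure on cohomology is pure. So equality holds in Lemma \ref{lem-dR}$(i)$ for $X_0$. As $F^1H^1(X_0)$ and $F^3H^3(X_0)$ are one-dimensional, we get
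\[
e^{2,1}_{r,BC}(X_0)=b_3/2-1,\qquad e^{3,2}_{r,BC}(X_0)=1.
\]
\end{example}

\subsection{The classification}

\begin{theorem}\label{thm-class}
The assertions of Theorem \ref{thm-class-0} hold.
\end{theorem}

\begin{proof}
If $n\leq2$, the Fr\"olicher spectral sequence of every fibre degenerates at $E_1$ \cite[Ch.\,IV]{BHPV04}. By semicontinuity all Fr\"olicher numbers are then constant, and Theorem \ref{thm-jump} applies.

Let $n\geq3$. By \eqref{eq-dual} we may assume $p\geq q$. For the bidegrees in \eqref{eq-six}, Lemma \ref{lem-dR}$(ii)$ shows that $e^{p,q}_{r,BC}$ is either constant or equal to $e^{p,0}_{1,BC}$. In the model $V_t$, the latter is the dimension of the space of closed elements of $V^{p,0}$. Its jump loci are therefore real analytic.

For the other bidegrees we take products with
\[
Y_k=C^k\times\PP^{n-3-k},\qquad0\leq k\leq n-3,
\]
where $C$ is an elliptic curve. We have $h^{i,j}(Y_k)=0$ if $|i-j|>k$. Moreover, $h^{j+k,j}(Y_k)=h^{j,j+k}(Y_k)$ equals $1$ for $0\leq j\leq n-3-k$, and equals $0$ for all other $j$. Let $\delta$ be the value of $e^{p,q}_{r,BC}$ on the product at $t\neq0$, minus its value at $t=0$. We compute $\delta$ by \eqref{eq-kunneth}, writing $h^{i,j}=h^{i,j}(Y_k)$.

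\emph{Case 1: $p-q\geq2$ and $p\leq n-1$.} Take $X_t^\gamma\times Y_k$ with $k=p-q-2$. By Example \ref{ex-K3},
\[
\delta=h^{p-2,q}+h^{p,q-2}-2h^{p-2,q-2}=1+0-0.
\]

\emph{Case 2: $p-q\leq1$, $q\geq1$ and $p\leq n-2$.} Take $X_t^\nu\times Y_k$ with $k=p-q$. Then
\[
\delta=2h^{p-1,q-1}-h^{p-3,q-1}-h^{p-1,q-3}.
\]
The first Hodge number is $1$, the second is at most $1$, and the third is $0$. So $\delta\geq1$.

\emph{Case 3: $(p,q)=(n,n-1)$ or $(n-1,n-2)$.} Take the product of Example \ref{ex-nak} with $Y_0$. Only the bidegrees $(3,2)$ and $(2,1)$ of the threefold contribute, and at least one of them does. Both numbers are larger for $t\neq0$, so $\delta\geq1$.

\emph{Case 4: $(p,q)=(n-1,n-1)$.} By \eqref{eq-dual} the number in question is $e^{1,1}_{r,A}$. The product of Example \ref{ex-ab} with $Y_0$ gives $\delta=2$.

\emph{Case 5: $p=n$ and $1\leq q\leq n-2$.} The number in question is $e^{0,j}_{r,A}$, with $j=n-q\in[2,n-1]$. Take the product of Example \ref{ex-ab} with $Y_{j-2}$. Only the bidegrees $(0,2)$ and $(0,3)$ of the threefold contribute, and the second contribution is constant. So $\delta=h^{0,j-2}=1$.

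These cases cover all $(p,q)$ with $p\geq q$ outside \eqref{eq-six}. In each of them the jump locus at the level $e^{p,q}_{r,BC}(X_0)+1$ is the punctured disc. It is not closed, so it is not real analytic.
\end{proof}

\section{Concluding remarks}

Corollary \ref{cor-strata} applies to every invariant determined by the zigzag multiplicities. For instance, the locus of fibres whose zigzags all have length at most two is locally a finite union of differences of real analytic sets.

Two questions are left open. First, we have not determined which of the sets allowed by Theorem \ref{thm-jump-0}$(iii)$ actually occur as jump loci. Second, Theorem \ref{thm-class-0} shows that the hypothesis of Theorem \ref{thm-jump-0}$(iv)$ cannot be omitted, but for $r\geq3$ we have not shown that constancy of the last page $E_{r-1}$ is needed once the earlier pages are constant.

\end{document}
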